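\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={16cm,22cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mr}{M_{\mathrm{reg}}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}

\title[The cusp continuity equation by length and area]
{The limit of the cusp continuity equation: a proof by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yan Li's theorem on the Gromov--Hausdorff limit of the continuity equation with cusp singularities. The limit is identified with an open subset of the log canonical model by one length--area estimate on a disc. This estimate yields both injectivity and surjectivity, and no holomorphic sections have to be constructed. We also correct the statement in the case where a contracted fibre meets the divisor without lying in it.
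\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler--Einstein metric on the smooth part of a variety has a metric completion, and one wants to know that this completion is the variety itself. Song \cite{So} proved this for Calabi--Yau varieties and canonical models with crepant singularities, using the partial $C^0$ estimate of Donaldson--Sun \cite{DS} and Tian \cite{Ti}. La Nave, Tian and Zhang \cite{LTZ} did the same for noncollapsed limits of the continuity equation of \cite{LT}. On the complement of a divisor, K\"ahler--Einstein metrics were constructed by Kobayashi \cite{Ko} and Tian--Yau \cite{TY} when the log canonical bundle is ample, and by Berman--Guenancia \cite{BG} when it is semipositive and big. Yan Li \cite{Li} studied the completion of the latter metrics by means of a cusp version of the continuity equation. The purpose of this paper is to prove the results of \cite{Li} by more elementary means.

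Let $(\Mb,\omega_0)$ be a projective manifold of dimension $n$ with a K\"ahler metric, and let $D$ be a smooth hypersurface with $K_{\Mb}+D$ big and semi-ample. Put $M=\Mb\setminus D$ and $dd^c=\sqrt{-1}\partial\bar\partial$. A \emph{cusp metric} is a smooth K\"ahler metric on $M$ which, in charts where $D=\{z_1=0\}$, is uniformly equivalent near $D$ to
\[
\frac{\sqrt{-1}\,dz_1\wedge d\bar z_1}{|z_1|^2\log^2|z_1|^2}+\sum_{i\ge2}\sqrt{-1}\,dz_i\wedge d\bar z_i .
\]
Let $s_D$ be a defining section of $D$. Fix a hermitian metric with $|s_D|<1$ for which
\[
\hat\omega=\omega_0-dd^c\rho,\qquad \rho=\log\log^2|s_D|^2,
\]
is positive on $M$. Then $\hat\omega$ is a cusp metric. The cusp continuity equation is
\begin{equation}\label{eq:cont}
(1+t)\,\omega_t=\hat\omega-t\big(\Ric(\omega_t)-[D]\big).
\end{equation}

\begin{thm}\label{t:exist}
For every $t\ge0$ there is exactly one cusp metric $\omega_t$ satisfying \eqref{eq:cont}.
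\end{thm}

For sufficiently divisible $k$, the sections of $k(K_{\Mb}+D)$ define a birational morphism
\[
\Phi:\Mb\to X\subset\mathbb{CP}^N
\]
onto a normal variety, with connected fibres. Its exceptional set $\Exc(\Phi)$ is the augmented base locus of $K_{\Mb}+D$ \cite[Proposition 2.3]{BBP}. Put
\[
X^\circ=X\setminus\Phi(D),\qquad M^\circ=\Phi^{-1}(X^\circ),\qquad \Mr=M\setminus\Exc(\Phi).
\]
By Lemma \ref{l:crepant} below, $\Mr$ is the preimage of the smooth part of $X^\circ$.

\begin{thm}\label{t:conv}
As $t\to\infty$, the metrics $\omega_t$ converge to a closed positive current $\omega_\infty$, weakly on $\Mb$ and smoothly on compact subsets of $\Mr$. On $\Mr$ the limit is a K\"ahler metric with $\Ric(\omega_\infty)=-\omega_\infty$.
\end{thm}

The main theorem describes the limit as a metric space. Its regular set $\mathcal R$ consists of the points at which every tangent cone is $\mathbb R^{2n}$, and its singular set $\mathcal S$ is the complement of $\mathcal R$.

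\begin{thm}\label{t:main}
Fix $o\in\Mr$.
\begin{enumerate}
\item As $t\to\infty$, $(M,\omega_t,o)$ converges in the pointed Gromov--Hausdorff sense to a length space $(M_\infty,d,o)$, and this space is the metric completion of $(\Mr,\omega_\infty)$.
\item $\mathcal R=\Mr$.
\item Every minimizing geodesic with end points in $\mathcal R$ lies in $\mathcal R$. The set $\mathcal S$ is closed and has Hausdorff codimension at least $2$.
\item $\Phi|_{\Mr}$ extends to a homeomorphism of $M_\infty$ onto the normal quasi-projective variety $X^\circ$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Li} the theorem is written with $\Phi(M)$ in place of $X^\circ$, and with $\Phi^{-1}(X_{\mathrm{reg}})\setminus D$ in place of $\Mr$. The two formulations are identical unless some fibre of $\Phi$ meets both $D$ and $M$. In that case a correction is needed. For example, let $\Mb$ be the blow-up of $\mathbb{CP}^2$ at a point $q$ of a smooth quartic $Q$, and let $D$ be the strict transform of $Q$. Then $K_{\Mb}+D$ is the pull-back of $\mathcal O(1)$, and $\Phi(M)=(\mathbb{CP}^2\setminus Q)\cup\{q\}$. This space is not locally compact, so it is not homeomorphic to a limit of complete manifolds with a uniform lower Ricci bound.
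\end{rem}

The difficulty lies in (4). In \cite{Li}, injectivity is proved by transplanting sections from tangent cones, correcting them by an $L^2$ estimate, and bounding them and their gradients by Moser iteration. Surjectivity requires a further family of Monge--Amp\`ere equations on a blow-up. The closest later work is that of Fu and Song \cite{FS}, who identify the completion for all projective log canonical pairs, which is more than we do here. They use the RCD theory of Sz\'ekelyhidi \cite{Sz} and Guo--Song--Sturm \cite{GSS2}. They obtain surjectivity from an auxiliary Monge--Amp\`ere equation for each small ball, and injectivity again from the partial $C^0$ method.

Here both steps follow from Lemma \ref{l:path}, which is a calculation in one complex variable. Project a neighbourhood of $x\in X^\circ$ onto a ball in $\mathbb C^n$, with degree $m$, and sum the potential of $\omega_\infty$ over the sheets. The sum is a bounded plurisubharmonic function. Its upper semicontinuity forces suitable discs of radius $r$ to have area $o(1/|\log r|)$. To join two points of such a disc which are polynomially far from the branch locus, an extremal length $O(|\log r|)$ suffices. The product tends to zero, so the two points are joined by a short path. Volume comparison provides enough such points, and it follows that at most $m$ points of $M_\infty$ lie over $x$. Connectedness reduces $m$ to one. The same lemma, used at a fixed scale, shows that $x$ is at finite distance.

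Several ingredients come from earlier work. Summing over the sheets of a projection, averaging over broken segments and lifting paths are all used by Guo--Song--Sturm \cite{GSS1}, who extend an estimate of Yang Li \cite{YL}; see also \cite{GGZ}. Those distance estimates assume a H\"older or other quantitative modulus of continuity of the potential. The point of our argument is that boundedness is enough, once balls have a polynomial lower volume bound. The length--area method is classical, and the balance of the two logarithms was suggested by the Moser--Trudinger inequality of Dinh--Marinescu--Vu \cite{DMV}. Sections 3 and 4 use known methods. Tangent cones occur only in \S\ref{s:reg}, after the homeomorphism has been established. There, as in \cite{Li}, part (3) is deduced from the Riemannian theorems of Cheeger--Colding and Colding--Naber.

\section{Preliminaries}

This section records the general results that we quote, and one remark on $\Phi$. For a K\"ahler metric $\chi$ we write $\Delta_\chi=\tr_\chi dd^c$.

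\begin{definition}
A complete K\"ahler metric $\beta$ and a smooth function $G$ have \emph{bounded geometry} if there is a family of local biholomorphisms from the unit ball of $\mathbb C^n$ to the manifold (quasi-coordinates) with the following properties. The images of the ball of radius $1/2$ cover the manifold. The pull-backs of $\beta$ are uniformly equivalent to the Euclidean metric. The pull-backs of $\beta$ and $G$ are uniformly bounded in each $C^l$ norm.
\end{definition}

\begin{thm}[Cheng--Yau \cite{CY}]\label{t:CY}
If $\beta$ and $G$ have bounded geometry, there is a bounded smooth function $u$ such that $\beta+dd^cu$ is uniformly equivalent to $\beta$ and $(\beta+dd^cu)^n=e^{u+G}\beta^n$.
\end{thm}

\begin{thm}\label{t:pp}
Let $\theta$ be a smooth closed semipositive $(1,1)$-form on a connected K\"ahler manifold of dimension $n$.
\begin{enumerate}
\item \textup{(Eyssidieux--Guedj--Zeriahi \cite{EGZ}.)} Suppose that the manifold is compact, and that $\nu$ is a positive measure with density in $L^p$, $p>1$, and with mass $\int\theta^n>0$. Then $(\theta+dd^cv)^n=\nu$ for some bounded $\theta$-psh function $v$.
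\item \textup{(Comparison principle, see \cite{BT}.)} If $u,v$ are locally bounded $\theta$-psh functions and $\{u>v\}$ is relatively compact, then
$\int_{\{u>v\}}(\theta+dd^cu)^n\le\int_{\{u>v\}}(\theta+dd^cv)^n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:riem}
Let $\chi$ be a complete K\"ahler metric in dimension $n$ with $\Ric(\chi)\ge-\chi$.
\begin{enumerate}
\item \textup{(Maximum principle \cite{Y1}.)} If $u$ is smooth and bounded above, there are points $y_i$ with $u(y_i)\to\sup u$ and $\limsup\Delta_\chi u(y_i)\le0$.
\item \textup{(Mean value inequality \cite{LiTam}.)} If $w\ge0$ is smooth and $\Delta_\chi w\ge-nw$, then
\[
\sup_{B(o,R)}w^2\le \frac{C(n,R)}{\Vol B(o,2R)}\int_{B(o,2R)}w^2\chi^n .
\]
\end{enumerate}
\end{thm}

The next three facts are needed only in \S\ref{s:reg}.

\begin{thm}\label{t:limit}
Let $Z$ be a pointed limit of complete Riemannian $2n$-manifolds $(M_j,o_j)$ with $\Ric\ge-1$ and $\Vol B(o_j,1)\ge c>0$.
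\begin{enumerate}
\item \textup{(\cite[\S6]{CC}.)} The singular set of $Z$ has Hausdorff dimension at most $2n-2$.
\item \textup{(Reifenberg theorem \cite[Appendix 1]{CC}, see also \cite{CJN}.)} There is $\epsilon=\epsilon(n)>0$ with the following property. If $r\le\epsilon$ and a ball $B(y,r)\subset M_j$ is within pointed Gromov--Hausdorff distance $\epsilon r$ of the ball of radius $r$ in $\mathbb R^{2n}$, then $B(y,\epsilon r)$ is contractible in $B(y,r)$.
\item \textup{(\cite[Theorems 1.1 and 1.2]{CN}.)} Let $\gamma$ be a limit geodesic, that is, a limit of minimizing geodesics of the $M_j$. Tangent cones taken with the same sequence of scales vary continuously along the interior of $\gamma$. In particular the regular points form a relatively closed subset of that interior.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:crepant}
$\Mr$ is the preimage under $\Phi$ of the smooth part of $X^\circ$.
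\end{lem}

\begin{proof}
By Zariski's main theorem, $\Exc(\Phi)$ is the union of the fibres of positive dimension, and its image has codimension at least $2$. Hence $\Phi$ maps $\Mr$ into the smooth part of $X^\circ$. Conversely, let $U$ be a small coordinate ball in that smooth part. On $\Phi^{-1}(U)$ the bundle $kK_{\Mb}\simeq\Phi^*\mathcal O(1)$ is trivial. The $k$-th power of the Jacobian of $\Phi$ is therefore a holomorphic function, and it descends to $U$. Its zero set in $U$ has codimension at least $2$, so it is empty. Thus $\Phi^{-1}(U)\subset\Mr$.
\end{proof}

\section{Solvability of the cusp continuity equation}

We prove Theorem \ref{t:exist}. The case $t=0$ is trivial, so let $t>0$. The form $\eta=k^{-1}\Phi^*\omega_{FS}$ is the curvature of a smooth metric on $K_{\Mb}+D$. Hence there is a smooth volume form $\Omega$ on $\Mb$ such that $\mu=\Omega/|s_D|^2$ satisfies $\Ric(\mu)=-\eta$ on $M$. Put
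\[
\chi_t=(1+t^{-1})\,\omega_t,\qquad \theta_t=\eta+t^{-1}\hat\omega .
\]
On $M$, equation \eqref{eq:cont} says that $\Ric(\chi_t)=-\chi_t+t^{-1}\hat\omega$. In particular
\begin{equation}\label{eq:ric}
\Ric(\chi_t)\ge-\chi_t .
\end{equation}
In terms of $\varphi_t=\log(\chi_t^n/\mu)$ the equation becomes
\begin{equation}\label{eq:MA}
\chi_t=\theta_t+dd^c\varphi_t,\qquad \chi_t^n=e^{\varphi_t}\mu .
\end{equation}
For a cusp metric, $\varphi_t+\rho$ is bounded. The quasi-psh functions $-\rho$ and $\varphi_t-t^{-1}\rho$ then have zero Lelong numbers, so $dd^c\varphi_t$ puts no mass on $D$. By the Poincar\'e--Lelong formula, \eqref{eq:MA} therefore gives \eqref{eq:cont} on all of $\Mb$.

\emph{Existence.} Let $\ell=-\log|s_D|^2$ and $\rho_A=2\log(A+\ell)$. The form $dd^c\ell$ on $M$ extends smoothly to $\Mb$, so
\[
\beta=\theta_t-dd^c\rho_A=\theta_t-\frac{2\,dd^c\ell}{A+\ell}+\frac{2\sqrt{-1}\,\partial\ell\wedge\bar\partial\ell}{(A+\ell)^2}
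\]
is a cusp metric for large $A$. Near $D=\{z_1=0\}$ substitute $z_1=e^{-\lambda v}$, where $|v-1|<1/2$ and $\lambda$ is large (compare \cite{Ko}). As $\lambda\to\infty$, the function $\ell/\lambda$ tends smoothly to $v+\bar v$. Consequently $\beta$ tends smoothly to
\[
(\eta+t^{-1}\omega_0)|_D+2(1+t^{-1})\frac{\sqrt{-1}\,dv\wedge d\bar v}{(v+\bar v)^2},
\]
and $e^{-\rho_A}\mu$ tends smoothly to a positive volume form. So $\beta$ and $G=\log(e^{-\rho_A}\mu/\beta^n)$ have bounded geometry. If $u$ is given by Theorem \ref{t:CY}, then $\varphi_t=u-\rho_A$ solves \eqref{eq:MA}.

\emph{Uniqueness and monotonicity.} Take cusp solutions at times $t\le t'$. The function $u=\varphi_{t'}-\varphi_t$ is bounded, and $\chi_{t'}\le\chi_t+dd^cu$. The inequality of arithmetic and geometric means gives
\[
ne^{u/n}\le\tr_{\chi_t}\chi_{t'}\le n+\Delta_{\chi_t}u .
\]
Hence $u\le0$ by Theorem \ref{t:riem}(1). For $t=t'$ this proves uniqueness, and Theorem \ref{t:exist} follows. In general it shows that $\varphi_t$ decreases with $t$, so that
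\begin{equation}\label{eq:upper}
\varphi_t\le\varphi_1\le C-\rho\qquad(t\ge1).
\end{equation}

\section{Convergence of the solutions}

From now on $t\ge1$, and the positive constants $c,C$ do not depend on $t$. Choose homogeneous polynomials $P_i$ of one degree $q$ whose common zero set is $\Phi(D)$, and set
\[
\sigma=\frac1{2kq}\,\Phi^*\log\frac{\sum_i|P_i(Z)|^2}{|Z|^{2q}} .
\]
This function is smooth on $M^\circ$ and tends to $-\infty$ at $\Mb\setminus M^\circ$. It satisfies $dd^c\sigma\ge-\eta/2$ and $e^\sigma\le C|s_D|^{1/(kq)}$. The last inequality gives $\sigma+\rho\le\sigma/2+C$. Therefore, for each fixed $t$,
\begin{equation}\label{eq:barrier}
\varphi_t-\sigma\to+\infty\quad\text{at }\Mb\setminus M^\circ .
\end{equation}
The following barrier estimates are of a standard kind; compare \cite[Proposition 3.4]{FS}.

\begin{lem}\label{l:est}
On $M^\circ$ we have $\varphi_t\ge\sigma-C$ and $\chi_t\ge c\,e^{C\sigma}\eta$.
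\end{lem}

\begin{proof}
The measure $e^\sigma\mu$ has density in $L^p$ for some $p>1$. Theorem \ref{t:pp}(1) gives a bounded $\frac12\eta$-psh function $v$ and a constant $c_0>0$ with $(\frac12\eta+dd^cv)^n=c_0e^\sigma\mu$. Normalize $v$ so that $e^v\le c_0$. Then $u=\sigma+v$ is $\theta_t$-psh on $M^\circ$, and $(\theta_t+dd^cu)^n\ge e^u\mu$. The set $\{u>\varphi_t\}$ is relatively compact in $M^\circ$ by \eqref{eq:barrier}, so the comparison principle gives
\[
\int_{\{u>\varphi_t\}}e^u\mu\le\int_{\{u>\varphi_t\}}e^{\varphi_t}\mu .
\]
This set therefore has measure zero, and $\varphi_t\ge\sigma+\inf v$ by continuity.

Next let $\tau=\tr_{\chi_t}\eta$, which is bounded for each fixed $t$. By \eqref{eq:ric}, the Chern--Lu inequality \cite{Y2} for the map $\Phi$ reads $\Delta_{\chi_t}\log\tau\ge-1-b\tau$ where $\tau>0$. Here $b>0$ depends only on the curvature of $k^{-1}\omega_{FS}$. We also have $\Delta_{\chi_t}(\varphi_t-\sigma)\le n-\tau/2$. With $A=2b+2$, the function $H=\log\tau-A(\varphi_t-\sigma)$ thus satisfies
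\[
\Delta_{\chi_t}H\ge\tau-1-An .
\]
By \eqref{eq:barrier}, $H$ attains its maximum in $M^\circ$. At that point $\tau\le1+An$, so $H\le C$ by the first part. Now \eqref{eq:upper} gives $\tau\le Ce^{-A\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
The functions $\varphi_t$ decrease to an $\eta$-psh function $\varphi$ on $M$ with
\begin{equation}\label{eq:phi}
\sigma-C\le\varphi\le C-\rho .
\end{equation}
It extends to an $\eta$-psh function on $\Mb$, equal to $-\infty$ on $D$. The convergence holds in $L^1(\Mb)$, so $\chi_t$ and $\omega_t$ tend weakly to $\omega_\infty=\eta+dd^c\varphi$. On a compact subset of $\Mr$ the form $\eta$ is positive, $\chi_t\ge c\eta$ and $\chi_t^n\le C\eta^n$. Hence $c\eta\le\chi_t\le C\eta$ there. The interior Evans--Krylov and Schauder estimates for \eqref{eq:MA} give smooth convergence. In the limit $\omega_\infty^n=e^\varphi\mu$, so $\Ric(\omega_\infty)=-\omega_\infty$ on $\Mr$.
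\end{proof}

Write $B_t$ for balls of $\chi_t$. Smooth convergence near $o$ gives $\Vol B_t(o,1)\ge c$. The next lemma says that $\Phi(D)$ moves off to infinity. The mean value inequality is used for the same purpose in \cite[Proposition 4.1]{FS}.

\begin{lem}\label{l:balls}
For each $R\ge1$ there is a compact subset of $X^\circ$ which contains $\Phi(B_t(o,R))$ for all large $t$.
\end{lem}

\begin{proof}
Since $\Delta_{\chi_t}\varphi_t\le n$, the function $w=e^{-\varphi_t/8}$ satisfies $\Delta_{\chi_t}w\ge-nw$. By \eqref{eq:upper},
\[
\int_Mw^2\chi_t^n=\int_Me^{3\varphi_t/4}\mu\le C\int_M\frac{\Omega}{|s_D|^2\,\ell^{3/2}}<\infty .
\]
Theorem \ref{t:riem}(2) now shows that $B_t(o,R)\subset E_t:=\{\varphi_t\ge-C_R\}$, with $C_R$ independent of $t$. The sets $E_t$ are compact and decrease to $\{\varphi\ge-C_R\}$. On each fibre of $\Phi$ the function $\varphi$ is constant, by the maximum principle. So $\varphi=-\infty$ on every fibre that meets $D$, and $\{\varphi\ge-C_R\}\subset M^\circ$. By compactness $E_{t_0}\subset M^\circ$ for some $t_0$, and $\Phi(E_{t_0})$ is the required set.
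\end{proof}

\section{Structure of the limit space}

\subsection{Gromov--Hausdorff convergence along a subsequence}

Since $\chi_t=(1+t^{-1})\omega_t$, we may work with $\chi_t$. By \eqref{eq:ric} and Gromov's theorem, every sequence of times tending to infinity has a subsequence $t_j$ along which $(M,\chi_{t_j},o)$ converges to a length space $(M_\infty,d,o)$ whose closed balls are compact. We fix such a subsequence, and write $d_j$ and $B_j$ for the distance and the balls of $\chi_{t_j}$. The notation $p_j\to p$ refers to this convergence. The first part of the following lemma is as in \cite{RZ}.

\begin{lem}\label{l:GH}
After passing to a further subsequence, the following hold.
\begin{enumerate}
\item Sending $y$ to the limit of the constant sequence $y$ identifies $\Mr$ with an open subset of $M_\infty$. On this subset $d$ agrees locally with the distance of $\omega_\infty$.
\item There is a continuous map $\Phi_\infty:M_\infty\to X^\circ$ such that $p_j\to p$ implies $\Phi(p_j)\to\Phi_\infty(p)$. For each compact $K\subset X^\circ$ there are $L,r_0>0$ with
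\[
d_{FS}\big(\Phi_\infty(p),\Phi_\infty(p')\big)\le L\,d(p,p')\qquad\text{if }\Phi_\infty(p)\in K\text{ and }d(p,p')<r_0 .
\]
\item For all $p\in M_\infty$ and $0<r\le1$,
\[
\int_{B(p,r)\cap\Mr}\omega_\infty^n\ge c\,r^{2n}e^{-Cd(o,p)} .
\]
In particular $\Mr$ is dense in $M_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in\Mr$, and let $r$ be so small that the closed $\omega_\infty$-ball of radius $4r$ about $y$ is compact in $\Mr$. By smooth convergence, $d_j$ tends uniformly to the distance of $\omega_\infty$ on $B_{\omega_\infty}(y,r)$, and $B_j(y,r/2)\subset B_{\omega_\infty}(y,r)$ for large $j$. By the first fact and the Arzel\`a--Ascoli theorem, the inclusions of $\Mr$ subconverge to a map $\Mr\to M_\infty$ which preserves distances locally. By the second fact this map is injective and open.

(2) Choose $\epsilon>0$ so that the closed $2\epsilon$-neighbourhood $K'$ of $K$ in $(X,d_{FS})$ lies in $X^\circ$. By Lemma \ref{l:est}, $|d\Phi|_{\chi_t}\le L$ over $K'$. A path of length less than $r_0=\epsilon/L$ whose image starts within $\epsilon$ of $K$ cannot leave $\Phi^{-1}(K')$. This proves the Lipschitz inequality for $\Phi$ and $d_j$ near $K$. Lemma \ref{l:balls} and the Arzel\`a--Ascoli theorem now give $\Phi_\infty$, and the inequality passes to the limit.

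(3) Let $p_j\to p$. For large $j$ the ball $B_j(p_j,d(o,p)+2)$ contains $B_j(o,1)$. The Bishop--Gromov inequality therefore gives $\Vol B_j(p_j,r/2)\ge c\,r^{2n}e^{-Cd(o,p)}$. Each point of $\Mr\setminus B(p,r)$ lies outside $B_j(p_j,r/2)$ for large $j$. The forms $\chi_{t_j}^n$ converge to $\omega_\infty^n$ on $\Mr$, which has full measure in $M$, and they are dominated by the integrable form $\chi_1^n$. The claim follows from the reverse Fatou lemma.
\end{proof}

\subsection{A length estimate in a finite projection}\label{s:length}

Fix $x\in X^\circ$. Until the end of \S\ref{s:surj}, constants may depend on $x$. Let $\BB_r\subset\mathbb C^n$ be the ball of radius $r$ about $0$, let $\BB=\BB_1$, and let $\omega_E$ be the Euclidean metric.

The local parametrization theorem \cite[Chapter II, \S4]{De} provides the following data. There is a neighbourhood $U\Subset X^\circ$ of $x$, relatively compact in an affine chart, on which an affine map restricts to a finite proper surjection $\pi:U\to\BB$ with $\pi^{-1}(0)=\{x\}$. There is also a holomorphic function $h\not\equiv0$ on $\BB$ such that, over $\BB^*=\{h\ne0\}$, the space $U$ is smooth and $\pi$ is an unramified covering of some degree $m$. After shrinking and rescaling, all of this holds over a slightly larger ball as well. Put
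\[
W=\Phi^{-1}(U),\qquad f=\pi\circ\Phi:W\to\BB,\qquad W^*=f^{-1}(\BB^*).
\]
By Lemma \ref{l:crepant}, $W^*\subset\Mr$ and $f:W^*\to\BB^*$ is an $m$-sheeted covering. Let $T$ be the K\"ahler metric on $\BB^*$ obtained by summing $\omega_\infty$ over the sheets, and let $d_T$ be its distance. Since $f^*T\ge\omega_\infty$, lifting a path does not increase its length. Hence
\begin{equation}\label{eq:lift}
d\big(y,f^{-1}(z)\big)\le d_T\big(f(y),z\big)\qquad(y\in W^*,\ z\in\BB^*).
\end{equation}

\begin{lem}\label{l:T}
There is a bounded psh function $\psi$ on $\BB$ with $T=dd^c\psi$ on $\BB^*$. Moreover $h$ can be chosen so that $|dh|\le1$ and $T\le C|h|^{-2}\omega_E$.
\end{lem}

\begin{proof}
The form $\eta$ has a bounded potential on $W$, and by \eqref{eq:phi} so does $\omega_\infty$. The sum of this potential over the sheets is bounded and psh on $\BB^*$, so it extends to a bounded psh function $\psi$ on $\BB$.

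The Jacobian of $f$ is holomorphic and vanishes only where $h\circ f$ does. By the Nullstellensatz and compactness, we may replace $h$ by a power so that $|h\circ f|^2\,\Omega\le Cf^*\omega_E^n$ on $W$. On $W^*$ we have $\omega_\infty\ge cf^*\omega_E$ by Lemma \ref{l:est}, and $\omega_\infty^n\le C\Omega$ by \eqref{eq:phi}. So the eigenvalues of $\omega_\infty$ with respect to $f^*\omega_E$ are at least $c$, and their product is at most $C|h\circ f|^{-2}$. Each of them is therefore at most $C|h\circ f|^{-2}$. Sum over the sheets, and multiply $h$ by a small constant to get $|dh|\le1$.
\end{proof}

The next lemma is the main estimate. Put $S(r)=\sup_{\BB_{2\sqrt r}}\psi$.

\begin{lem}\label{l:path}
Let $0<r\le1/16$ and $0<\delta\le1/2$. If $z,w\in\BB_r$ and $|h(z)|,|h(w)|\ge\delta$, then
\[
d_T(z,w)\le C\delta+C\left(\frac{\log(1/\delta)}{\log(1/r)}\,\big(S(r)-\psi(z)\big)\right)^{1/2}.
\]
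\end{lem}

\begin{proof}
Assume $z\neq w$. On the complex line through $z$ and $w$ take the Euclidean coordinate $\zeta$ in which $z$ is $0$ and $w$ is $b=|z-w|<2r$. The disc $|\zeta|\le\sqrt r$ lies in $\BB_{2\sqrt r}$ and contains finitely many zeros of $h$. Away from these, $T$ induces a metric $\lambda^2|d\zeta|^2$ on the disc. Let $\mathcal A$ be the area of $\{|\zeta|<2r\}$ in this metric. Let $\nu(s)$ be the Riesz mass of $\psi$, restricted to the line, on $\{|\zeta|<s\}$. Then $\mathcal A\le C\nu(2r)$, and Jensen's formula gives
\[
S(r)-\psi(z)\ge\int_0^{\sqrt r}\nu(s)\frac{ds}s\ge\nu(2r)\log\frac{\sqrt r}{2r}\ge\frac{\nu(2r)}4\log\frac1r .
\]
Thus
\begin{equation}\label{eq:area}
\mathcal A\le C\,\frac{S(r)-\psi(z)}{\log(1/r)} .
\end{equation}

For $0<\vartheta<\pi/4$, join $0$ to $b$ along the two equal sides of the isosceles triangle in the upper half-plane with base $[0,b]$ and base angle $\vartheta$. These paths lie in $\{|\zeta|<2r\}$ and meet only at their ends, so all but finitely many avoid the zeros of $h$. Parametrize the first side by $se^{\sqrt{-1}\vartheta}$. Where $s\le\delta^2$ we have $|h|\ge\delta/2$, hence $\lambda\le C/\delta$, so this part has length at most $C\delta$. On the remaining part $\delta^2<s<1$. Integrating its length over $\vartheta$ and using the Cauchy--Schwarz inequality, we obtain
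\[
\iint\lambda\,ds\,d\vartheta\le\left(\iint\lambda^2s\,ds\,d\vartheta\right)^{1/2}\left(\iint\frac{ds\,d\vartheta}s\right)^{1/2}\le C\big(\mathcal A\log(1/\delta)\big)^{1/2}.
\]
Polar coordinates about $b$ give the same bounds for the second side. So one of the paths lies in $\BB^*$ and has length at most $C\delta+C(\mathcal A\log(1/\delta))^{1/2}$. Now use \eqref{eq:area}.
\end{proof}

It remains to find end points to which the estimate applies. Recall that if $g\not\equiv0$ is holomorphic, then $|g|^{-\alpha}$ is integrable on any given compact set for small $\alpha>0$.

\begin{lem}\label{l:points}
\leavevmode
\begin{enumerate}
\item Let $p\in M_\infty$ satisfy $\Phi_\infty(p)\in U$, and suppose that $\xi=\pi(\Phi_\infty(p))$ has $|\xi|\le1/32$. For each $0<r\le1/32$ there is $y\in W^*$ with
\[
d(p,y)<r,\qquad|f(y)-\xi|<r,\qquad|h(f(y))|\ge r^Ce^{-Cd(o,p)} .
\]
\item For small $r>0$ there are points $z_r\in\BB_r$ such that $|h(z_r)|\ge r^C$, and $S(r)-\psi(z_r)\to0$ as $r\to0$.
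\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{l:GH}(2) to $K=\pi^{-1}(\overline{\BB}_{1/32})$. It gives $\kappa\in(0,1]$, independent of $p$ and $r$, such that $Q=B(p,\kappa r)\cap\Mr$ lies in $W$ and $|f-\xi|<r$ on $Q$. By Lemma \ref{l:GH}(3), for a fixed small $\alpha>0$,
\[
c\,(\kappa r)^{2n}e^{-Cd(o,p)}\,\inf_Q|h\circ f|^{-\alpha}\le\int_Q|h\circ f|^{-\alpha}\omega_\infty^n\le C\int_W|h\circ f|^{-\alpha}\,\Omega<\infty .
\]
Choose $y\in Q$ at which $|h\circ f|$ is at least half its supremum on $Q$. Constant factors can be absorbed into $r^C$, since $r\le1/32$.

(2) The function $\psi$ is upper semicontinuous and $\psi(0)$ is finite, so $e(r)=S(r)-\psi(0)$ tends to $0$. On $\BB_r$ the function $S(r)-\psi$ is nonnegative, and its mean is at most $e(r)$ by the sub-mean value inequality. It is therefore at most $2e(r)$ on a set of at least half the volume of $\BB_r$. On the other hand, $\{|h|<r^a\}$ has Euclidean volume at most $Cr^{a\alpha}$ for some $\alpha>0$. If $a\alpha>2n$ and $r$ is small, the first set contains a point $z_r$ outside the second.
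\end{proof}

\subsection{Separation of points}

\begin{lem}\label{l:finite}
The fibre $\Phi_\infty^{-1}(x)$ has at most $m$ points.
\end{lem}

\begin{proof}
Let $\Phi_\infty(p)=x$. For small $r$, Lemma \ref{l:points} gives the points $z_r$, and points $y_r\in W^*$ with $d(p,y_r)<r$ and $f(y_r)\in\BB_r$. Both $|h(z_r)|$ and $|h(f(y_r))|$ are at least $r^a$, where $a\ge1$ may depend on $p$ but not on $r$. By \eqref{eq:lift} and Lemma \ref{l:path} with $\delta=r^a$,
\[
d\big(p,f^{-1}(z_r)\big)\le r+Cr^a+C\sqrt{a\,\big(S(r)-\psi(z_r)\big)}\longrightarrow0\qquad(r\to0).
\]
The sets $f^{-1}(z_r)$ do not depend on $p$, and each has $m$ points. They cannot come arbitrarily close to $m+1$ distinct points at once.
\end{proof}

\begin{prop}\label{p:inj}
Let $\Phi_\infty(p)=x$ and $p_j\to p$. For every $r>0$ there is an open neighbourhood $V\subset X^\circ$ of $x$ such that
\begin{equation}\label{eq:shrink}
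\Phi^{-1}(V)\subset B_j(p_j,r)\qquad\text{for all large }j .
\end{equation}
Consequently $\Phi_\infty$ is a homeomorphism onto its image.
\end{prop}

\begin{proof}
By Lemma \ref{l:finite} we may decrease $r$ so that the compact set $\Sigma=\{d(p,\cdot)=r\}$ misses $\Phi_\infty^{-1}(x)$. Choose a connected open neighbourhood $V\subset X^\circ$ of $x$ whose closure misses $\Phi_\infty(\Sigma)$. The set $\Phi^{-1}(V)$ is connected, because $\Phi$ is proper with connected fibres. For large $j$ it contains $p_j$. For large $j$ it also misses $\{d_j(p_j,\cdot)=r\}$, since otherwise a limit point would lie in $\Sigma$ and map into $\overline V$. This proves \eqref{eq:shrink}.

Now let $\Phi_\infty(p')\in V$ and $p_j'\to p'$. Then $p_j'\in\Phi^{-1}(V)$ for large $j$, so $d(p,p')\le r$. Since $x$, $p$ and $r$ were arbitrary, $\Phi_\infty$ is injective and its inverse is continuous.
\end{proof}

\subsection{Surjectivity of $\Phi_\infty$}\label{s:surj}

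\begin{prop}\label{p:surj}
Every $x\in X^\circ$ lies in the image of $\Phi_\infty$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{s:length}, and fix $z\in\BB^*\cap\BB_{1/16}$. Let $p\in W^*$ satisfy $|f(p)|\le1/32$, and put $R=d(o,p)$. Lemma \ref{l:points}(1) with $r=1/32$ gives $y\in W^*$ with $d(p,y)<1$ and $f(y)\in\BB_{1/16}$. For a large constant $C$ independent of $p$, both $|h(f(y))|$ and $|h(z)|$ are at least $\delta=e^{-C(R+1)}$. Since $\psi$ is bounded, Lemma \ref{l:path} with $r=1/16$ and \eqref{eq:lift} give $d(y,f^{-1}(z))\le C\sqrt{R+1}$. As $f^{-1}(z)$ is a fixed finite set,
\[
R\le C+C\sqrt{R+1}.
\]
So $R$ is bounded independently of $p$. Take $p_i\in W^*$ with $f(p_i)\to0$, so that $\Phi(p_i)\to x$. This sequence is bounded in $M_\infty$, and any of its limit points is mapped to $x$.
\end{proof}

Thus $\Phi_\infty:M_\infty\to X^\circ$ is a homeomorphism extending $\Phi|_{\Mr}$. This is assertion (4) for the chosen subsequence.

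\subsection{The regular set and global convergence}\label{s:reg}

We finish the proof of Theorem \ref{t:main}.

\begin{prop}
$\mathcal R=\Mr$.
\end{prop}

\begin{proof}
Lemma \ref{l:GH}(1) gives $\Mr\subset\mathcal R$. Suppose that $p\in\mathcal R\setminus\Mr$, and let $p_j\to p$. Since $\Phi_\infty$ is injective, $x=\Phi_\infty(p)$ is not in $\Phi(\Mr)$. The fibre $\Phi^{-1}(x)\subset M$ therefore has positive dimension, and it contains a compact complex curve $\Gamma$. Since $p$ is regular, Theorem \ref{t:limit}(2) gives $r>0$ such that $B_j(p_j,r)$ is contractible in $M$ for all large $j$. By \eqref{eq:shrink}, this ball contains $\Gamma$ for large $j$. Hence $\Gamma$ is homologous to zero, which contradicts $\int_\Gamma\omega_0>0$.
\end{proof}

This is (2). It follows that $\mathcal S$ is closed, and $\dim\mathcal S\le2n-2$ by Theorem \ref{t:limit}(1).

Any two points of $\mathcal R$ are joined by a limit geodesic. The set of times at which this geodesic lies in $\mathcal R$ is open and contains both ends. It is also closed, by Theorem \ref{t:limit}(3). So the limit geodesic lies in $\mathcal R$.

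Now let $\gamma:[0,b]\to M_\infty$ be any minimizing geodesic with ends in $\mathcal R$, and choose $0<a<b$ with $\gamma([0,a])\subset\mathcal R$. Replace $\gamma|_{[a,b]}$ by a limit geodesic with the same ends. The result is a minimizing geodesic $\tilde\gamma$ contained in $\mathcal R$, which agrees with $\gamma$ on $[0,a]$. Geodesics cannot branch at a point of the Riemannian manifold $\mathcal R$, so $\gamma=\tilde\gamma$. This proves (3).

By (3) and Lemma \ref{l:GH}(1), the restriction of $d$ to $\Mr$ is the length distance of $\omega_\infty$. Since $\Mr$ is dense and $M_\infty$ is complete, $M_\infty$ is the metric completion of $(\Mr,\omega_\infty)$. In particular the pointed limit does not depend on the subsequence, so the whole family converges to it. This proves (1), and with it Theorem \ref{t:main}. \qed

\end{document}
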